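\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lead}{\rightsquigarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\OP}{OP}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The critical density of the social network model]
{On the critical density of the social network model on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the social network model, a Poisson($\lambda$) number of random walkers
starts from each vertex of an infinite $d$-regular graph, and two walkers
become acquainted when they meet. We study the critical density $\lambda_c$
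above which any two walkers are eventually linked by acquaintances. For
vertex-transitive graphs with spectral radius $\rho\to0$, we prove that
$\lambda_c\sim\log(1/\rho)$ in continuous time and
$\lambda_c\sim2\log(1/\rho)$ for lazy walks, uniformly in the degree. On
regular trees and Ramanujan graphs of large degree we determine $\lambda_c$
up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, simple $d$-regular graph. Let $P$
be the transition operator of simple random walk on $G$, and let $\rho$ be
its norm on $\ell^2(V)$, the \emph{spectral radius}. The \emph{social
network model} with density $\lambda>0$ is defined as follows. At time $0$
the vertices carry independent Poisson($\lambda$) numbers of walkers, which
then move independently. We consider two versions. In the \emph{continuous}
model a walker jumps at rate $1$ to a uniform neighbor. In the \emph{lazy}
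model time is discrete, and at each step a walker stays put with probability
$1/2$ and otherwise jumps to a uniform neighbor. Two walkers \emph{meet} if
they occupy the same vertex at the same time $t\ge0$. They are \emph{linked}
if they belong to a finite sequence of walkers in which each one meets the
next. Let $\Con$ be the event that every two walkers are linked, and define
\[
\lambda_c=\lambda_c(G):=\inf\{\lambda:\PP_\lambda(\Con)=1\}.
\]

The model was proposed by Benjamini and first studied on finite graphs in
\cite{BH}. It is related to the infection model of Kesten and Sidoravicius
\cite{KS}, where the meetings must occur in chronological order, and to the
frog model, where in addition a particle sleeps until it is first met. The
frog model on the $d$-regular tree $\mathbb T_d$ passes from transience to
recurrence at a density of order $d$ \cite{HJJ,JJ}.

Hermon, Morris, Qin and Sly \cite{HMQS} studied the lazy model on infinite
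graphs. They proved that a transitive graph has $\lambda_c=0$ exactly when
$\rho=1$. For $\rho$ bounded away from $1$ they obtained the bounds
\begin{equation}\label{eq:known}
c\log(1/\rho)\le\lambda_c\le C\log d,
\end{equation}
the first with a sketched proof, and they predicted that the same bounds
hold for the continuous model. The two sides of \eqref{eq:known} agree up to
a constant factor on Ramanujan graphs, that is, on graphs such as
$\mathbb T_d$ with $\rho=2\sqrt{d-1}/d$. In general their ratio is unbounded:
replacing every vertex by $m$ copies and every edge by a complete bipartite
graph multiplies $d$ by $m$ and does not change $\rho$. Thus
\eqref{eq:known} leaves open which quantity governs $\lambda_c$, and it does
not identify the leading constant even on trees. Our main result answers
both questions. Set
\[
\kappa=1\ \text{ for the continuous model},\qquad
\kappa=\tfrac12\ \text{ for the lazy model}.
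\]

\begin{thm}\label{thm:main}
There are absolute constants $\rho_0>0$ and $C$ such that every
vertex-transitive $G$ with $\rho\le\rho_0$ satisfies
\[
\bigl|\kappa\lambda_c-\log(1/\rho)\bigr|\le C\log\log(1/\rho).
\]
\end{thm}

When $\rho$ has the smallest possible order, we get a sharper estimate and
do not need transitivity.

\begin{thm}\label{thm:tree}
Fix $a>0$. As $d\to\infty$, uniformly over $d$-regular graphs with
$\rho\le a/\sqrt d$,
\[
\lambda_c=
\begin{cases}
\frac12\log d+O(1)&\text{in the continuous model},\\
\log d-2\log\log d+O(1)&\text{in the lazy model}.
\end{cases}
\]
In particular this holds for $\mathbb T_d$ and for all Ramanujan graphs.
\end{thm}

\begin{remark}
Propositions \ref{prop:lower}--\ref{prop:tree} below also prove
\eqref{eq:known} for the continuous model on every regular graph with
$\rho\le\rho_0$, as predicted in \cite{HMQS}. We do not treat $\rho>\rho_0$,
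and we do not know whether the error in Theorem \ref{thm:main} is always
$O(1)$ for the continuous model.
\end{remark}

\subsection{Proof strategy}
Throughout, $c$ and $C$ denote positive absolute constants that may change
from line to line. Since $\rho\ge d^{-1/2}$, taking $\rho_0$ small also makes
$d$ large. Put
\[
\Lambda(\lambda)=
\begin{cases}
e^{\lambda}&\text{in the continuous model},\\
\lambda e^{\lambda/2}&\text{in the lazy model},
\end{cases}
\qquad\text{and}\qquad \lambda'=(1-2\rho)^2\lambda .
\]
All walkers that pass through a vertex during one period of uninterrupted
occupation are linked, and for large $\lambda$ their number is of order
$\Lambda(\lambda)$. If we regard these periods as the particles of a
branching random walk, we expect a transition when $\rho\Lambda(\lambda)$ is
of order one. One half of this is true on every graph.

\begin{prop}\label{prop:lower}
There is an absolute $c_1>0$ such that $\PP_\lambda(\Con)=0$ whenever
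$\rho\le1/2$ and $\rho\Lambda(\lambda)\le c_1$.
\end{prop}

For the other half, write $(x,s)\lead(y,t)$ if one can travel from $x$ at
time $s$ to $y$ at time $t\ge s$ by following walkers forward in time,
changing walkers only when they meet. Call a density $\lambda$
\emph{persistent} if there are $q>0$ and integers $t_0,t_1\ge1$, which may
depend on $G$ and $\lambda$, such that
\begin{equation}\label{eq:persistent}
\PP_\lambda\bigl((x,0)\lead(x,t_0+jt_1)\bigr)\ge q
\qquad\text{for all }x\in V,\ j\ge0 .
\end{equation}

\begin{prop}\label{prop:criterion}
If $\rho<1$ and $\lambda_0$ is persistent, then $\PP_\lambda(\Con)=1$ for
all $\lambda>\lambda_0$.
\end{prop}

Every walker visits infinitely many vertices, so the occupation periods of
different vertices are dependent. We remove this dependence by assigning
each walker to at most one vertex, at the cost of lowering the density from
$\lambda$ to $\lambda'$. A recursion on a forest inside $G$ then gives the
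following.

\begin{prop}\label{prop:tree}
There is an absolute $C_1$ such that $\lambda$ is persistent whenever
$\rho\le\rho_0$ and $\Lambda(\lambda')\ge C_1d\rho$.
\end{prop}

This matches Proposition \ref{prop:lower} up to the factor $d\rho^2$. When
that factor is large, we instead find finite expanding subgraphs of $G$
which keep a connection alive for a very long time.

\begin{prop}\label{prop:transitive}
There is an absolute $C_2$ with the following property. Let $G$ be
transitive, with $\rho\le\rho_0$ and $d\rho^2\ge(\log d)^{100}$. If
$\lambda'\ge1$ and $e^{\kappa\lambda'}/\lambda'\ge C_2\rho^{-1}\log(1/\rho)$,
then $\lambda+2$ is persistent.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tree}]
Proposition \ref{prop:lower} gives $\Lambda(\lambda_c)\ge c_1/\rho$, and both
lower bounds follow. For the upper bounds we use Proposition
\ref{prop:criterion}, and note that $\lambda-\lambda'=O(1)$ when
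$\lambda'=O(\log(1/\rho))$. If $\rho\le a/\sqrt d$, then Proposition
\ref{prop:tree} applies once $\Lambda(\lambda')\ge C_1a\sqrt d$. This proves
Theorem \ref{thm:tree}.

For Theorem \ref{thm:main}, let
$\kappa\lambda'=\log(1/\rho)+C\log\log(1/\rho)$ with $C$ large. If
$d\rho^2\ge(\log d)^{100}$, then Proposition \ref{prop:transitive} applies.
Otherwise $1/\rho\ge d^{1/4}$, so that
$d\rho\le\rho^{-1}(4\log(1/\rho))^{100}$, and Proposition \ref{prop:tree}
applies.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}: chains of walkers}

\subsection{Stays}\label{sec:stays}
The system of walkers is stationary and reversible, so we may extend it to
negative times. It is then a Poisson process of two-sided trajectories. A
\emph{stay} of a walker at $v$ is a maximal time interval that it spends at
$v$. We regard it as a closed real interval, with integer endpoints in the
lazy model.

The mean measure of stays has the following description. Stays at $v$ begin,
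and also end, at rate $\kappa\lambda$ per unit of time. Seen from a given
stay, the sequences of vertices visited afterwards and beforehand are two
independent simple random walks from $v$. The lengths of the stays along the
trajectory are i.i.d.\ and independent of these walks. They have mean $1$,
being exponential in the continuous model and geometric on $\{0,1,\dots\}$
in the lazy model. In the lazy model, integrals over time are to be read as
sums.

\subsection{Two lemmas}
The first lemma is a Poisson version of the comparison theorem of Kuulasmaa
\cite{Ku}.

\begin{lemma}\label{lem:split}
Let $\Pi$ be a Poisson process with finite intensity $\nu$, in which each
point $\gamma$ carries a finite set $O(\gamma)$ of objects, with
$\int|O|\,d\nu<\infty$. Let $\Pi'$ be a Poisson process of objects with
intensity $\nu'=\int\sum_{o\in O(\gamma)}\delta_o\,\nu(d\gamma)$. Let
$\mathcal A$ be a measurable family of finite sets of objects. Then the
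probability that a member of $\mathcal A$ can be assembled by taking at most
one object from each point of $\Pi$ is at most the probability that $\Pi'$
contains a member of $\mathcal A$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, take points with intensity $\theta\nu$, together with
points that carry a single object and have intensity $(1-\theta)\nu'$. Let
$f(\theta)$ be the probability that a member of $\mathcal A$ can be
assembled. Call an object pivotal if no member can be assembled, but one can
after this object is added as a new point. Adding a point $\gamma$ changes
the outcome exactly when $O(\gamma)$ contains a pivotal object. By the
Margulis--Russo formula for Poisson processes \cite[Chapter 19]{LP},
\[
f'(\theta)=\E\int\Bigl(\one\{\text{some }o\in O(\gamma)\text{ is pivotal}\}
-\sum_{o\in O(\gamma)}\one\{o\text{ is pivotal}\}\Bigr)\nu(d\gamma)\le0 .
\]
Hence $f(1)\le f(0)$.
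\end{proof}

\begin{lemma}\label{lem:busy}
Consider a Poisson process of intervals with the same mean measure as the
stays at one vertex, and let $h=\int_{u>0}\PP([0,u]\text{ is covered})\,du$.
Then $\lambda(1+h)\le C\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
Let $N_s$ be the number of intervals that contain $s$, or that contain
$[s,s+1]$ in the lazy model. This is a stationary Markov chain with
$\PP(N_s=0)=p:=e^{-\kappa\lambda}$, and $h=\E\zeta$, where $\zeta$ is its
first zero in $[0,\infty)$. Let $f(s)=\PP(N_s=0\mid N_0=0)$. Then $f(s)/p$
equals $\exp(\lambda e^{-s})$ in the continuous model and
$\exp(\lambda2^{-s-1})$ in the lazy model.

The expected time spent at zero during $[0,u)$ is
$pu=\E\int_{[0,(u-\zeta)^+)}f$. Subtracting $p\,\E(u-\zeta)^+$ gives
$p\,\E(\zeta\wedge u)\le\int_{s\ge0}(f(s)-p)\,ds$. So in the two models,
respectively,
\[
h\le\sum_{j\ge1}\frac{\lambda^j}{j\cdot j!}\le\frac{2e^\lambda}{\lambda},
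\qquad
h\le\sum_{s\ge0}\bigl(e^{\lambda2^{-s-1}}-1\bigr)\le2e^{\lambda/2}.
\qedhere
\]
\end{proof}

\subsection{Counting chains}
For $x\ne y$, write $x\leftrightarrow y$ if some walker at $x$ at time $0$ is
linked to some walker at $y$ at time $0$. On this event choose a shortest
linking sequence, so that its walkers are distinct. From each walker keep
the run of consecutive stays leading from the stay in which it meets its
predecessor to the stay in which it meets its successor. The first run
starts at the stay containing $(x,0)$, and the last ends at the stay
containing $(y,0)$. A run may be read forward or backward in time.

Call a run a \emph{sitter} if it consists of one stay, and a \emph{mover}
otherwise. There are $n\ge1$ movers. Give the label $i$ to the $i$th mover
and to the sitters between it and the next mover, and give the label $0$ to
the sitters before the first mover.

Fix $n$ and apply Lemma \ref{lem:split}, the objects of a trajectory being
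all of its runs with all labels in $\{0,\dots,n\}$. To have finite
intensities, first restrict to runs inside a bounded region of space-time,
and then let the region grow. The probability of a chain with $n$ movers is
therefore at most its probability in a system where the movers and the
sitters of each label form independent Poisson processes. In that system we
bound it by the expected number of sequences of $n$ movers which the sitters
join into a chain.

The \emph{entry time} $s$ of a mover is the endpoint of its first stay that
faces the rest of the run. Its \emph{exit time} $s'$ is defined in the same
way from its last stay. By Section \ref{sec:stays}, the movers from $u$ to
$v$ have intensity
\[
2\kappa\lambda\sum_{j\ge1}P^j(u,v)\,ds ,
\]
where the factor $2$ counts the two directions of time. The lengths of the
first and last stays are independent of each other and of $u,v,s,s'$.

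Suppose that the $i$th mover has exit time $s'$ and a last stay of length
$\ell'$, and that the next has entry time $s$ and a first stay of length
$\ell$. If $|s-s'|>\ell+\ell'$, then the sitters with label $i$ must cover a
prescribed interval of length $|s-s'|-\ell-\ell'$. So the probability that
the two movers are joined, integrated over $s$, is at most
$2(\ell+\ell')+1+2h$. This has mean $5+2h$. The same bound applies before
the first mover, with $s'=\ell'=0$, and we discard the condition after the
last mover. Each length enters only one of these factors. Integrating out
the movers from last to first, we obtain
\begin{equation}\label{eq:chain}
\PP_\lambda(x\leftrightarrow y)\le\sum_{n\ge1}\mathcal K^n(x,y),
\qquad \mathcal K=2\lambda(5+2h)\sum_{j\ge1}P^j .
\end{equation}

By Lemma \ref{lem:busy}, $\|\mathcal K\|\le C\rho\Lambda(\lambda)$, which is
less than $1$ if $c_1$ is small. The right side of \eqref{eq:chain} is then
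square-summable in $y$. Hence for every $m$ there are $m$ disjoint pairs
$\{x_i,y_i\}$ with $\PP_\lambda(x_i\leftrightarrow y_i)\le m^{-2}$. On $\Con$
we have $x_i\leftrightarrow y_i$ whenever both vertices are initially
occupied. Therefore
\[
\PP_\lambda(\Con)\le m^{-1}+\bigl(1-(1-e^{-\lambda})^2\bigr)^m ,
\]
and letting $m\to\infty$ proves Proposition \ref{prop:lower}.\qed

\section{Proof of Proposition \ref{prop:criterion}: from persistence to
connectivity}

Let $P_s$ be the time-$s$ transition kernel of a walker. Since $\rho<1$, we
have $\sup_{x,y}P_s(x,y)\to0$. Fix $\lambda_0<\lambda_1<\lambda$, and let
$q$ and $s_j=t_0+jt_1$ be as in \eqref{eq:persistent} for the density
$\lambda_0$. We first show that
\begin{equation}\label{eq:lro}
\PP_{\lambda_1}(x\leftrightarrow y)\ge q^2\qquad\text{for all }x\ne y .
\end{equation}

Choose an integer $m\ge\operatorname{dist}(x,y)$. At density $\lambda_0$, the
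Harris--FKG inequality \cite[Chapter 20]{LP} shows that
$(x,0)\lead(x,s_j)$ and $(y,0)\lead(y,s_{j+m})$ both hold with probability
at least $q^2$. So with probability at least $q^2$ both hold for infinitely
many $j$.

Let $\Gamma_j$ be the set of trajectories that are at $x$ at time $s_j$ and
at $y$ at time $s_{j+m}$. These sets all have the same positive intensity,
while the intensity of $\Gamma_i\cap\Gamma_j$ tends to $0$ as
$|i-j|\to\infty$. A union of infinitely many of them therefore has infinite
intensity. An independent system of density $\lambda_1-\lambda_0$ almost
surely has a walker in this union, and \eqref{eq:lro} follows.

We finish with a regeneration argument as in \cite{HMQS}. Let $B_n$ be
finite sets increasing to $V$, and let $\mathcal F_n$ be generated by the
trajectories of the walkers that start in $B_n$. At time $s$, the other
walkers form independent Poisson numbers at the vertices $z$, with means
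$\lambda(1-P_s(z,B_n))$. For large $s$ all these means exceed $\lambda_1$.
From time $s$ on, these walkers thus contain a system of density
$\lambda_1$ that is independent of $\mathcal F_n$.

Take two walkers that start in $B_n$, and apply \eqref{eq:lro} to their
positions at time $s$. Given $\mathcal F_n$, they are linked with
probability at least $q^2$. Letting $n\to\infty$, L\'evy's zero-one law
shows that they are linked almost surely. There are countably many pairs of
walkers, so $\PP_\lambda(\Con)=1$.\qed

\section{Proof of Proposition \ref{prop:tree}: the recursion}

\subsection{Private stays}\label{sec:private}
We begin by ordering the vertices in such a way that a random walk rarely
climbs above its starting point.

\begin{lemma}\label{lem:order}
If $\rho\le1/2$, there is a total order $\prec$ on $V$ such that simple
random walk $(X_n)$ satisfies
\[
\PP_v(X_n\prec v\text{ for all }n\ge1)\ge1-2\rho
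\qquad\text{for every }v\in V .
\]
\end{lemma}

\begin{proof}
For a finite nonempty set $W$,
\[
\sum_{v\in W}\PP_v(X_n\in W\text{ for some }n\ge1)
\le\sum_{n\ge1}\langle\one_W,P^n\one_W\rangle\le2\rho|W| .
\]
So from some $v\in W$ the walk returns to $W$ with probability at most
$2\rho$. Make $v$ the lowest element of $W$, remove it, and repeat. This
orders $W$ so that, from each $v\in W$, the walk hits $\{z\in W:z\succeq v\}$
at a positive time with probability at most $2\rho$. Now let $W$ increase to
$V$ and take a subsequential pointwise limit of these orders.
\end{proof}

Call a stay at $v$ \emph{private} if all other stays of the two-sided
trajectory are at vertices strictly below $v$. Let $\Pi_v$ be the set of
walkers having a private stay at $v$. A trajectory has at most one private
stay, so the $\Pi_v$ are independent stationary Poisson processes. They have
the following two properties.

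\smallskip
\noindent(P1) \emph{If $w\prec v$ is a neighbor of $v$, then private stays at
$v$ followed by a jump to $w$ occur at rate at least $\kappa\lambda'/d$. The
same holds for private stays at $v$ preceded by a jump from $w$.}

\smallskip
\noindent(P2) \emph{If $\lambda'\ge1$ and $T\ge1$ is an integer, then the
private stays at $v$ cover a given time interval of length $T$ with
probability at least $1-2\lambda'T/\Lambda(\lambda')$.}

\smallskip
For (P1), the past of a stay at $v$ remains below $v$ with probability at
least $1-2\rho$. Its future goes to $w$ and then remains below $w$ with
probability at least $(1-2\rho)/d$. The second statement follows by time
reversal.

For (P2), private stays occur at rate at least $\kappa\lambda'$, and we thin
them to exactly this rate. In the continuous model, a failure requires that
the left endpoint is uncovered, or that a stay ends in the interval at a
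time covered by no other stay. This has probability at most
$(1+\lambda'T)e^{-\lambda'}$. In the lazy model each of the $T$ unit steps is
uncovered with probability $e^{-\lambda'/2}$.

\subsection{The self-similar structure}
Next we find a forest with large branching inside $G$; compare \cite{BS}.
Assume $\rho\le1/20$. By Lemma \ref{lem:order}, every vertex has at least
$d/2$ lower neighbors. If $U$ is finite and $U^-$ is the set of lower
neighbors of its vertices, then
\[
|U|/2\le\langle\one_U,P\one_{U^-}\rangle\le\rho\sqrt{|U||U^-|},
\]
so $|U^-|\ge|U|/(4\rho^2)$. By Hall's theorem for locally finite graphs, we
can give every vertex
\[
K=\lfloor1/(4\rho^2)\rfloor\ge1/(8\rho^2)
\]
of its lower neighbors as \emph{children}, with no vertex having two
parents. Let $D(v)$ consist of $v$ and its descendants. Since children lie
below their parents, the sets $D(w)$ for the children $w$ of $v$ are
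disjoint and do not contain $v$.

Let $A_v(s,t)$ be the event that $(v,s)\lead(v,t)$ using only the walkers in
$\bigcup_{z\in D(v)}\Pi_z$. We bound its probability by a recursion in which
each child is used only once. Hoffman, Johnson and Junge \cite{HJJ} use such
a restriction for the frog model. Returns from the children to their parent
are also what makes the local survival threshold of the contact process on
$\mathbb T_d$ of order $d^{-1/2}$; see \cite{Pe} and, for the large-degree
limit, \cite{Fe}.

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Let $T$ be the largest even integer with
$2\lambda'T/\Lambda(\lambda')\le1/10$. Since $\Lambda(\lambda')\ge C_1\sqrt d$
is large, we have $T\ge2$ and $\lambda'T\ge c\Lambda(\lambda')$. For $C_1$
large it follows that
\[
\beta:=\frac{\kappa\lambda'T}{2d}\ge20\rho .
\]
We claim that $\PP(A_v(0,t))\ge1/2$ for all $v$ and $t$, which gives
\eqref{eq:persistent}. For $t\le3T$ this follows from (P2). Let $t>3T$, and
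assume the claim for all times up to $t-T$.

Call a child $w$ of $v$ \emph{attached} if some private stay at $v$ ends in
$[T/2,T)$ with a jump to $w$, and some private stay at $v$ begins in
$(t-T,t-T/2]$ with a jump from $w$. These $2K$ conditions concern disjoint
sets of trajectories. By (P1), the children are attached independently, each
with probability at least $(1-e^{-\beta})^2\ge100\rho^2$.

For each attached $w$, use $\Pi_v$ to select such a pair of walkers. The
first is at $w$ at a time $s_w\in[T/2,T]$, and the second is at $w$ at a
time $t_w\in[t-T,t-T/2]$. Thus $0<t_w-s_w\le t-T$. Given $\Pi_v$, the events
$A_w(s_w,t_w)$ are independent, and each has probability at least $1/2$ by
stationarity and the induction hypothesis. If one of them occurs and the
private stays at $v$ cover $[0,T]$ and $[t-T,t]$, then $A_v(0,t)$ occurs.
Therefore
\[
\PP(A_v(0,t))\ge1-\tfrac2{10}-(1-50\rho^2)^K\ge\tfrac45-e^{-6}>\tfrac12 .
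\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:transitive}: a chain of expanders}

\subsection{The coupling}
Let $\OP(\eta,b)$ be the following oriented percolation on
$V\times\mathbb Z_{\ge0}$. Each site is open with probability $1-\eta$, and
each arrow $(u,n)\to(w,n+1)$ with $u,w$ adjacent is open with probability
$b$, all independently. At each step a path either stays in place or moves
to a neighbor. It is \emph{open} if all its sites are open and all the
arrows along which it moves are open.

We will twice use the theorem of Liggett, Schonmann and Stacey \cite{LSS}:
for fixed $k$, a $k$-dependent family of events indexed by $\mathbb Z$ whose
probabilities are close enough to $1$ dominates an i.i.d.\ family of any
prescribed density less than $1$.

\begin{lemma}\label{lem:coupling}
For each $\eta>0$ there are $c_\eta,\lambda_\eta>0$ such that the following
holds. Suppose that $\rho\le1/4$, $\lambda'\ge\lambda_\eta$ and
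$b\le\min\{1/2,\ c_\eta e^{\kappa\lambda'}/(\lambda'd)\}$. Then there are an
integer $T\ge1$ and a coupling of $\OP(\eta,b)$ with the walkers of density
$\lambda+2$ under which an open path from $(x,0)$ to $(y,n)$ implies
$(x,0)\lead(y,(n+1)T)$.
\end{lemma}

\begin{proof}
Split the walkers into three independent systems of densities $\lambda$, $1$
and $1$. Let $T=\lfloor\varepsilon e^{\kappa\lambda'}/\lambda'\rfloor$, with
$\varepsilon$ small depending on $\eta$.

Call $(v,n)$ good if $[nT,(n+2)T]$ is covered by private stays at $v$ that
belong to the first system and have length at most $T$. The expected number
of longer stays meeting this interval is at most $C\lambda Te^{-cT}$. By
(P2), a site is good with probability at least $1-5\varepsilon$ when
$\lambda'$ is large. Goodness is independent for different $v$ and
$3$-dependent in $n$. So the good sites dominate i.i.d.\ sites of density
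$1-\eta$.

Call the arrow $(u,n)\to(w,n+1)$ good if a walker of the following kind
jumps from $u$ to $w$, arriving at a time in $((n+1)T,(n+2)T]$. If
$w\prec u$, the walker must belong to the second system and be leaving its
private stay. If $u\prec w$, it must belong to the third system and be
entering its private stay. No walker serves two arrows, so the arrows are
independent of each other and of the sites. By (P1), each is good with
probability at least $1-e^{-T/(8d)}$, and this is at least $b$ if $c_\eta$
is small.

Along a path of good sites and arrows the jumps occur in chronological
order, and each vertex is covered from the arrival to the departure.
\end{proof}

Proposition \ref{prop:transitive} follows from Lemma \ref{lem:coupling} and
the next statement. Note that the value of $b$ below is at most $1/2$,
because $d\rho\ge\sqrt d$ and $d$ is large.

\begin{prop}\label{prop:op}
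There are absolute $\eta>0$ and $C_3$ with the following property. Let $G$
be transitive, with $\rho\le\rho_0$ and $d\rho^2\ge(\log d)^{100}$, and let
$b=C_3\log(1/\rho)/(d\rho)$. Then there are $q>0$ and integers
$n_0,n_1\ge1$ such that, for all $x$ and all $j\ge0$, $\OP(\eta,b)$ has an
open path from $(x,0)$ to $(x,n_0+jn_1)$ with probability at least $q$.
\end{prop}

We assume these hypotheses on $G$ for the rest of the section.

\subsection{An expanding subgraph}
For disjoint sets of vertices, $e(U,W)$ denotes the number of edges between
them, and $e(U)$ denotes the number of edges inside $U$. In a finite graph
$H$ we write $\vol(U)=\sum_{v\in U}\deg v$ and $\pi(U)=\vol(U)/\vol(H)$, with
degrees taken in $H$. The proof of the next lemma selects an expander by the
method of Koml\'os and Szemer\'edi \cite{KSz}.

\begin{lemma}\label{lem:gadget}
There are numbers $d\ge k_1\ge k_2>0$ and a finite connected bipartite
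subgraph $H$ of $G$, with sides $V_1,V_2$ and $N:=|V_1|$, such that
\begin{enumerate}
\item[(a)] $\sqrt{k_1k_2}\ge c\,d\rho/\log(1/\rho)$;
\item[(b)] $k_i/8\le\deg v\le16k_i$ for all $v\in V_i$;
\item[(c)] $e(U,H\setminus U)\ge c\vol(U)/\log^2(3+N\pi(U))$ in $H$,
whenever $\pi(U)\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the supremum of $e(U,W)/\sqrt{|U||W|}$ over disjoint finite
nonempty $U,W\subset V$. Bilu and Linial \cite[Lemma 3.3]{BL} proved that a
finite graph with degrees at most $d$, in which all these ratios are at most
$\alpha\le d$, has adjacency norm at most $C\alpha(1+\log(d/\alpha))$.
Applying this to the finite induced subgraphs of $G$ gives
$d\rho\le C\alpha(1+\log(d/\alpha))$. This implies first that
$\alpha/d\ge c\rho^2$, and then that $\alpha\ge c\,d\rho/\log(1/\rho)$.

Choose $U_1,U_2$ with $|U_1|\le|U_2|$ and
$m:=e(U_1,U_2)\ge\frac\alpha2\sqrt{|U_1||U_2|}$, and put $k_i=m/|U_i|$. Then
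$\alpha\le2\sqrt{k_1k_2}$, which gives (a). From now on keep only the edges
between $U_1$ and $U_2$. Let $U'$ be the set of vertices of $U_1$ with degree
above $16k_1$, and let $m'=e(U',U_2)$. Then
\[
m'\le2\sqrt{k_1k_2|U'||U_2|}\le\tfrac12\sqrt{m'm},
\]
so $m'\le m/4$. The same holds on the other side. Deleting both sets of
vertices leaves a graph $H_0$ with at least $m/2$ edges, which satisfies the
upper bounds in (b).

Give the vertices of $U_i$ weight $k_i$, and let $\omega(U)$ be the total
weight of $U$. Thus $\omega(H_0)\le2m$. Put
$\varphi(U)=2-1/\log(3+\omega(U)/k_1)\in[1,2]$. Let $H$ be the subgraph of
$H_0$ induced by a nonempty set that maximizes
$e(U)/(\omega(U)\varphi(U))$. The maximum $\theta$ is at least $1/8$. For
$U\subset H$, maximality gives
$e(H\setminus U)\le\theta\,\omega(H\setminus U)\varphi(H)$, and hence
\[
e(U)+e(U,H\setminus U)\ge\theta\,\omega(U)\varphi(H).
\]
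Taking $U$ to be one vertex gives the lower bounds in (b). Since
$e(U)\le\theta\omega(U)\varphi(U)$, we also get
\[
e(U,H\setminus U)\ge\tfrac18\,\omega(U)\bigl(\varphi(H)-\varphi(U)\bigr).
\]
If $\omega(U)\le\omega(H)/2$, then $\omega(H)\ge\max\{2\omega(U),k_1\}$, and
the last difference is at least $c/\log^2(3+\omega(U)/k_1)$. In particular
$H$ is connected. By (b), $\omega$ is comparable to $\vol$, and $\vol(H)$ is
comparable to $k_1N$. Applying the last bound to $U$ or to its complement
gives (c).
\end{proof}

Set $L=\log(dN)$. By (a) and (b),
$N\ge k_2/8\ge c\,d\rho^2/\log^2(1/\rho)\ge(\log d)^{90}$. Treating $N\ge d$
and $N<d$ separately, we find for large $d$ that
\begin{equation}\label{eq:size}
N\ge L^{80}.
\end{equation}

Let $Q$ be the random walk on $H$ with holding probability $1/2$. Morris and
Peres \cite[Theorem 1]{MP} proved that
\[
\Bigl|\frac{Q^s(x,y)}{\pi(y)}-1\Bigr|\le\varepsilon
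\qquad\text{if}\qquad
s\ge1+\int_{4(\pi(x)\wedge\pi(y))}^{4/\varepsilon}\frac{4\,du}{u\,\Phi(u)^2},
\]
where $\Phi(u)$ is the minimum of $e(U,H\setminus U)/(2\vol(U))$ over
nonempty $U$ with $\pi(U)\le u\wedge\frac12$. By (c),
$\Phi(u)\ge c/\log^2(3+Nu)$.

For $x\in V_1$, $\pi(x)$ is comparable to $1/N$. Taking
$\varepsilon=N\exp(-cs^{1/5})$ gives
$Q^s(x,x)\le C/N+C\exp(-cs^{1/5})$, and so
\begin{equation}\label{eq:green}
\sum_{s=0}^{N}Q^{2s}(x,x)\le C\qquad\text{for }x\in V_1 .
\end{equation}
Every vertex has $\pi(x)\ge1/(2dN)$. Taking $\varepsilon=1/2$, we get an
integer $\tau=\lceil CL^5\rceil$ such that
\begin{equation}\label{eq:mix}
\tfrac12\pi(y)\le Q^s(x,y)\le2\pi(y)
\qquad\text{for all }x,y\in H\text{ and }s\ge\tau .
\end{equation}
In particular $H$ has diameter at most $\tau$. We fix
\[
R=\lceil10L\rceil,\qquad t=R\tau\le CL^6\le N .
\]

\subsection{Open paths in the subgraph}
As in \cite{CD}, we control the correlations between paths by the overlap of
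two independent random walks. Let $X$ and $Y$ be independent $Q$-walks of $t$
steps with the same initial law. An \emph{interaction} is either an event
$\{X_s=Y_s\}$, which has weight $\eta/(1-\eta)$, or an event
$\{X_s=Y_s\ne X_{s+1}=Y_{s+1}\}$, which has weight $1/b-1$. Let $F$ be the
product of $1+\text{weight}$ over the interactions that occur. Let
$\widetilde F\ge F$ be the same product with all weights doubled.

\begin{lemma}\label{lem:overlap}
The constants $\eta$ and $C_3$ can be chosen so that, for every nonempty
$I\subset V_1$, walks with initial law $\pi(\,\cdot\mid I)$ satisfy
$\E\widetilde F\le1+8t/|I|$.
\end{lemma}

\begin{proof}
Put $\sigma=2\eta/(1-\eta)$, $B=b\sqrt{k_1k_2}$ and $r=\sqrt{k_1/k_2}\ge1$.
Then $k_1b=Br$ and $k_2b=B/r$, and $B\ge cC_3$ by Lemma
\ref{lem:gadget}(a). Let $v_i<\infty$ be the largest value of
$\E\widetilde F$ when both walks start at the same vertex of $V_i$. For a
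given initial law, let $p_s$ be the law of $X_s$, and put
\[
a_i=\sum_{s=0}^t\sum_{z\in V_i}\frac{p_s(z)^2}{\deg z}.
\]
Expand the product $\widetilde F$ and group its terms by their earliest
interaction. Two walks at $z$ move to the same neighbor with probability
$1/(4\deg z)$. So the Markov property and Lemma \ref{lem:gadget}(b) give
\begin{equation}\label{eq:first}
\E\widetilde F\le1+a_1\Bigl(16k_1\sigma v_1+\frac{v_2}b\Bigr)
+a_2\Bigl(16k_2\sigma v_2+\frac{v_1}b\Bigr).
\end{equation}

If the walks start at $x\in V_1$, then reversibility and \eqref{eq:green}
give $a_1+a_2=\sum_{s\le t}Q^{2s}(x,x)/\deg x\le C/k_1$. If they start at
$y\in V_2$, then
\[
p_s=2^{-s}\delta_y+\sum_{j=1}^s\frac{2^{-j}}{\deg y}
\sum_{x\sim y}Q^{s-j}(x,\cdot),
\]
and convexity gives $a_1\le C/k_1$ and $a_2\le2/\deg y+C/k_1\le C/k_2$.
Insert these bounds in \eqref{eq:first}. For $v=\max\{v_1,v_2/r\}$ we obtain
\[
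v\le1+A\,(32\sigma+2/B)\,v
\]
with an absolute constant $A\ge1$. Choose $\eta\le1/2$ and $C_3\ge2$ so that
$A(32\sigma+2/B)\le1/2$. Then $v\le2$, and each bracket in \eqref{eq:first}
is at most $k_1(32\sigma+2/B)\le k_1/2$.

Finally, let the initial law be $\pi(\,\cdot\mid I)$. The quantity
$\sum_zp_s(z)^2/\deg z$ is nonincreasing in $s$, and at $s=0$ it equals
$1/\vol(I)\le8/(k_1|I|)$. So $a_1+a_2\le16t/(k_1|I|)$, and \eqref{eq:first}
completes the proof.
\end{proof}

Let $\xi^I$ be the set of $y\in V_1$ such that an open path inside $H$ leads
from $I\times\{0\}$ to $(y,t)$.

\begin{lemma}\label{lem:janson}
For all nonempty $I,J\subset V_1$,
\[
\PP(\xi^I\cap J=\varnothing)\le\exp\bigl(-cL^{-13}\min\{|I|,|J|\}\bigr).
\]
\end{lemma}

\begin{proof}
Start $X$ and $Y$ from $\pi(\,\cdot\mid I)$. For a $t$-step path $\gamma$ in
$H$ from $I$ to $J$, let $A_\gamma$ be the event that it is open. Put
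\[
w_\gamma=\frac{\PP(X=\gamma)}{\PP(A_\gamma)},\qquad
Z=\sum_\gamma w_\gamma\one_{A_\gamma}.
\]
By \eqref{eq:mix}, $\mu:=\E Z\ge\pi(J)/2$. Let $Z_\gamma$ be the part of $Z$
coming from paths that share a space-time site with $\gamma$, and let
$\Delta=\sum_\gamma w_\gamma\E[Z_\gamma;A_\gamma]$.

We use Janson's argument \cite{Ja} for $\psi(u)=\E e^{-uZ}$. Conditioning on
$A_\gamma$ leaves a product measure and does not change the law of
$Z-Z_\gamma$. The inequalities of Harris and Jensen therefore give
\[
-\frac{\psi'(u)}{\psi(u)}\ge\sum_\gamma w_\gamma\PP(A_\gamma)\,
\E[e^{-uZ_\gamma}\mid A_\gamma]\ge\mu e^{-u\Delta/\mu}.
\]
Integrating over $u\ge0$ yields $\PP(Z=0)\le\exp(-\mu^2/\Delta)$.

It remains to bound $\Delta$. When $(X,Y)=(\gamma,\gamma')$, the ratio
$\PP(A_\gamma\cap A_{\gamma'})/(\PP(A_\gamma)\PP(A_{\gamma'}))$ equals $F$.
If the two paths share a site, then $F\ge1/(1-\eta)$, and so
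$F\le(F-1)/\eta$. Hence
\[
\eta\Delta\le\E[F-1;\ X_t,Y_t\in J].
\]
Expand $F-1$ as a sum over nonempty sets of interactions, and divide $[0,t]$
into $R$ intervals of length $\tau$. Say that an interaction is inside an
interval if it is of the first kind and occurs at an interior time, or if it
is of the second kind and its step lies in the interval.

A set with an interaction inside every interval has at least $R$ elements.
By Lemma \ref{lem:overlap}, these sets contribute at most
$2^{-R}\,\E\widetilde F\le CN^{-5}$.

The sets with no interaction inside a given interval sum to $F_1F_2-1\ge0$,
where $F_1$ and $F_2$ are the parts of $F$ before and after that interval.
Given the walks up to the start of the interval, their positions at its end
have law at most $4\,\pi\otimes\pi$, by \eqref{eq:mix}. We make this
replacement, reverse time in $F_2$, and apply Lemma \ref{lem:overlap} to both
$I$ and $J$. This bounds the contribution of these sets by
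\[
4\pi(J)^2\Bigl[\Bigl(1+\frac{8t}{|I|}\Bigr)\Bigl(1+\frac{8t}{|J|}\Bigr)-1\Bigr].
\]
Summing over the intervals and using $\pi(J)\ge c/N$, we get
$\Delta\le C\mu^2Rt^2/\min\{|I|,|J|\}$. Since $Rt^2\le CL^{13}$, the lemma
follows.
\end{proof}

Let $n=\lfloor N^{1/3}\rfloor$. A uniform random $n$-subset of $V_1$ misses a
given set of fewer than $n$ vertices with probability at least $1-n^2/N$.
Averaging Lemma \ref{lem:janson} over such subsets $J$ gives
\[
\PP(|\xi^I|<n)\le\frac{\exp(-cL^{-13}\min\{|I|,n\})}{1-N^{-1/3}} .
\]
By \eqref{eq:size}, both $N^{-1/3}$ and $d^{-t}$ are much smaller than
$L^{-13}$. Therefore, for every $z\in V_1$ and every $I\subset V_1$ with
$|I|\ge n$,
\begin{align}
\PP(|\xi^I|<n)&\le\varepsilon:=2\exp(-cL^{13}),\label{eq:keep}\\
\PP(z\in\xi^I)&\ge d^{-t},\label{eq:visit}\\
\PP(|\xi^{\{z\}}|\ge n)&\ge d^{-t}.\label{eq:start}
\end{align}
Here \eqref{eq:visit} is Lemma \ref{lem:janson} with $J=\{z\}$. By
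monotonicity these bounds remain true if the initial sites are conditioned
to be open. We may thus apply them successively, conditionally on the past.

\subsection{Proof of Proposition \ref{prop:op}}
An infinite connected transitive graph contains a two-sided infinite
geodesic. Choose vertices $z_i$, $i\in\mathbb Z$, along it at spacing $3t$.
By transitivity there is a copy $H_i$ of $H$ whose first side contains $z_i$.
It lies within distance $t$ of $z_i$. Given a set of starting sites, call
$H_i$ \emph{active} at a given time if open paths from these sites reach at
least $n$ vertices of its first side at that time.

Suppose that $H_i$ is active. In a \emph{round} of $5t$ steps, an open path
may reach $z_i$ in $t$ steps, follow the geodesic to $z_{i+1}$ in $3t$ steps,
and make $H_{i+1}$ active in the last $t$ steps. Since $b(1-\eta)\ge1/d$,
\eqref{eq:visit} and \eqref{eq:start} show that this has conditional
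probability at least $d^{-5t}$.

Run $M=d^{6t}$ rounds. By \eqref{eq:keep}, the probability that $H_i$ or
$H_{i+1}$ passes from active to inactive during one of the $5M$ periods of
length $t$ is at most $10M\varepsilon$. So $H_{i+1}$ is active at the end of
the last round, except with probability at most
\[
(1-d^{-5t})^M+10M\varepsilon\le\exp(-d^t)+20\exp(CL^7-cL^{13}).
\]
This tends to $0$ as $d\to\infty$, uniformly in $G$. The same argument
applies to $H_{i-1}$. It uses only paths within distance $4t$ of $z_i$, and
these balls are disjoint for indices that differ by at least $3$.

Now start from the site $(z_0,0)$. By \eqref{eq:start}, $H_0$ is active at
time $t$ with probability at least $d^{-t}$. For $i+j$ even, call $(i,j)$
\emph{occupied} if $H_i$ is active at time $t+5Mtj$. Given the past, each
occupied $(i,j)$ has an event of probability close to $1$ on which both
$(i-1,j+1)$ and $(i+1,j+1)$ are occupied. Within a row these events are
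$1$-dependent. We apply \cite{LSS} row by row. On the event that $(0,0)$ is
occupied, the occupied set then dominates the cluster of the origin in
independent oriented site percolation in the plane, with a parameter that
tends to $1$ as $d\to\infty$.

For a parameter close to $1$, that cluster contains $(0,2j)$ with
probability at least some $q_0>0$, uniformly in $j$ \cite{Du}. One more
application of \eqref{eq:visit} shows that there is an open path from
$(z_0,0)$ to $(z_0,2t+10Mtj)$ with probability at least $d^{-2t}q_0$, for
every $j\ge0$. By transitivity the same holds at every vertex. This proves
Proposition \ref{prop:op}, and with it Proposition
\ref{prop:transitive}.\qed

\end{document}
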